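\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{assumption}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{SPARK: Model-X Inference with Polynomial-Time Knockoffs for Analytic Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Model-X knockoffs control the false discovery rate (FDR) for any response model and any feature statistic, provided that the knockoffs can be sampled. Bates, Cand\`es, Janson and Wang (2021) proved that exact sampling from a general density takes exponential time, and asked whether approximate knockoffs can be sampled efficiently with guarantees. We give a positive answer for densities whose logarithm is analytic with dimension-free bounds on its derivative tensors. No conditional independence, latent structure or convexity is needed. Our method, smooth-potential approximate recursive knockoffs (SPARK), removes the dependence among the covariates one Taylor degree at a time. With $n$ observations and $p$ features, each knockoff row costs $n^{o(1)}$ times as much as an evaluation of the log density. The resulting procedure controls the FDR in finite samples for every response model and every statistic. In sparse linear models it has asymptotic power one for coefficients of size $n^{-1/2}\,\mathrm{polylog}(np)$, which is optimal up to logarithmic factors. We also show that on this class no sampler, however slow, can keep asymptotically valid knockoffs at a constant distance from the originals.
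\end{abstract}

\textit{Running title}: SPARK

\textit{Key words}: Model-X knockoffs; Non-Gaussian covariates; Computational complexity; FDR; Robustness; Power

\section{Introduction}

Many scientific studies measure a response $Y$ together with a long vector of covariates $x=(X_1,\dots,X_p)^T$ and ask which covariates matter. A reported list is useful only if most of its entries can be replicated, and the false discovery rate (FDR) of \cite{BH} is the standard way to quantify this. The knockoff filter \cite{BC} and its model-X version \cite{CFJL} control the FDR by comparing each covariate with a synthetic copy. In the model-X version, the dependence of $Y$ on $x$ is unrestricted and any importance statistic may be used. In return, the copies must be drawn so that swapping any covariate with its copy leaves the joint law unchanged.

Drawing such copies is hard even when the law of $x$ is known. Efficient exact samplers exist for Gaussian vectors \cite{CFJL}, hidden Markov models \cite{SSC}, and certain latent variable models \cite{GGZ,Berti}. The most general one is the Metropolized sampler of \cite{BCJW}, which uses $O(p2^w)$ density evaluations for a graphical model of treewidth $w$. Sparse graphs can also be handled by leaving separating sets of variables unchanged \cite{BCJW,HJ}. Without such structure, \cite{BCJW} proved that an exact sampler with access only to an unnormalized density needs exponentially many evaluations. They posed two questions. Which conditions other than conditional independence permit efficient sampling? Can approximate knockoffs be given guarantees, and how does their accuracy trade off against running time?

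Existing theory for approximate knockoffs leaves these questions open. The study of robustness was begun in \cite{RANK} for Gaussian covariates with an estimated precision matrix. The bound of \cite{BCS} covers all statistics, but it requires a sampler that is exactly compatible with very accurate approximations of the conditional laws, and does not supply one for a general density. The coupling and moment matching results of \cite{ARK,FGLX} concern particular statistics. Generative samplers \cite{RSC,LZ} are flexible, but are not known to reach the required accuracy in high dimensions.

We answer the two questions for a class of densities defined by smoothness alone, using two ideas of \cite{RANK}. The first is to draw knockoffs from a Gaussian formula that is slightly wrong and to treat them as a perturbation of ideal knockoffs. The second is to deduce power from the $\ell_1$ oracle inequality of the Lasso, by counting how many knockoff statistics can have the wrong sign. Our new ingredient is a recursion that drives the perturbation to zero at a rate of arbitrarily high order.

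The contributions are threefold. First, we give a sampler of any order $k$ whose cost is $C^k$ times that of evaluating the log density. When the knockoffs have mean squared distance at least $h$ from the originals, its error is of the form $\{Ck^{14}(h\log p)^{1/2}\}^k$. Second, we obtain finite-sample FDR control for all statistics, together with power one at the parametric rate up to logarithms. To our knowledge, no polynomial-time knockoff sampler was known to have both properties beyond the structured models listed above. Third, we show that $h$ must tend to zero on this class. The lower bound of \cite{BCJW} is avoided because our knockoffs are approximate and our accuracy guarantee assumes smoothness.

Section \ref{sec2} describes the sampler and bounds its error and cost. Section \ref{sec3} treats FDR control and power, and Section \ref{sec4} gives the impossibility result. Section \ref{sec5} discusses what remains open. All proofs are in the Appendix.

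\section{Polynomial-time construction of approximate knockoffs}\label{sec2}

We observe $n$ i.i.d. copies of $(x,Y)$, stacked into $\bX\in\R^{n\times p}$ and $\by\in\R^n$, with $p\ge2$. The vector $x$ has density proportional to $e^{-V}$ for a known smooth potential $V:\R^p\to\R$. Feature $j$ is null if $X_j$ is independent of $Y$ given the other covariates, and $\cS_0$ denotes the set of non-null features. For a selected set $\wh\cS$,
\[
\mathrm{FDR}=\E\frac{|\wh\cS\setminus\cS_0|}{|\wh\cS|\vee1},\qquad
\mathrm{Power}=\E\frac{|\wh\cS\cap\cS_0|}{|\cS_0|}.
\]
We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $e_j$ for the $j$th coordinate vector.

\subsection{Review of model-X knockoffs}

A knockoff sampler draws $\wt x=(\wt X_1,\dots,\wt X_p)^T$ from $x$ without looking at $Y$. It is \emph{exact} if, for every $j$, swapping $X_j$ and $\wt X_j$ preserves the law of $(x,\wt x)$. The choice $\wt x=x$ is exact and useless, so one also wants the \emph{separation} $\E(X_j-\wt X_j)^2$ to be large; see \cite{SJ} for a finer discussion.

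Applying the sampler independently to the rows of $\bX$ gives $\wt\bX$. A \emph{knockoff statistic} is a function $W=W(\bX,\wt\bX,\by)\in\R^p$ such that swapping the $j$th columns of $\bX$ and $\wt\bX$ negates $W_j$ and preserves the other components. The knockoff$_+$ filter at level $q$ selects $\{j:W_j\ge T\}$, where
\begin{equation}\label{thr}
T=\min\Big\{t\in\{|W_1|,\dots,|W_p|\}\setminus\{0\}:\ \frac{1+|\{j:W_j\le-t\}|}{|\{j:W_j\ge t\}|}\le q\Big\}
\end{equation}
and $\min\emptyset=\infty$. With an exact sampler its FDR is at most $q$ \cite{CFJL}.

\subsection{Recursive knockoffs}

Exact knockoffs are easy to draw if the coordinates of $x$ are independent given some auxiliary variables \cite{GGZ,Berti}. We construct auxiliary variables for which this is very nearly true.

Fix a separation level $h>0$ and an order $k\ge4$ that is a power of two. For $w=2,4,\dots,k/2$ in turn, write down the numbers
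\[
\frac1{2w-1},\ \frac1{2w-2},\ \dots,\ \frac12,
\]
which we call \emph{sweep} $w$. After the last sweep, append the number $1$. Denote the whole list by $c_1,\dots,c_N$, so that $3\le N\le2k$. For example, $k=4$ gives $1/3,1/2,1$. Let $g_0,\dots,g_N$ be independent $N(0,I_p)$ vectors. The sampler acts on a row $x$ as follows.

\begin{itemize}
\item \textit{Step 1}. Put $u=x/\sqrt{Nh}$ and define the function $R_0(v)=V(\sqrt{Nh}\,v)$.
\item \textit{Step 2}. For $a=1,\dots,N$, draw $z_a=u-c_a\nabla R_{a-1}(u)+g_a$ and define the function
\begin{equation}\label{rec}
R_a(v)=R_{a-1}(v)+c_a(z_a-v)^T\nabla R_{a-1}(v)+\tfrac12c_a^2\|\nabla R_{a-1}(v)\|^2 .
\end{equation}
\item \textit{Step 3}. With $\bar z=N^{-1}\sum_az_a$, put $\wt u=\bar z+N^{-1/2}g_0$ and return $\wt x=\sqrt{Nh}\,\wt u$.
\end{itemize}

The function $R_a$ is the non-Gaussian part of the potential of $u$ given $z_1,\dots,z_a$. Step 3 proceeds as if $R_N$ were constant. The next proposition identifies the resulting error.

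\begin{proposition}\label{prop1}
Swapping $u_j$ and $\wt u_j$ multiplies the joint density of $(u,z_1,\dots,z_N,\wt u)$ by $e^{-\ell_j}$, where
\[
\ell_j=R_N\{u+(\wt u_j-u_j)e_j\}-R_N(u).
\]
\end{proposition}

The choice of the $c_a$ comes from the identity
\[
\nabla^mR_a(u)=(1-mc_a)\nabla^mR_{a-1}(u)+c_a\nabla^{m+1}R_{a-1}(u)[g_a]+\text{quadratic terms},
\]
where $A[g]$ denotes the contraction of one index of a tensor $A$ with $g$. A step with $c_a=1/m$ removes the leading part of the Taylor coefficient of degree $m$. Sweeping from high to low degree prevents the removed coefficients from being refilled, and each sweep roughly squares the error. Every contraction uses a fresh Gaussian vector, so no traces appear and the dimension enters only through $\log p$.

A single gradient-shifted Gaussian variable like $z_a$ is used for Markov chain Monte Carlo in \cite{TP}. Error squaring is familiar from Newton schemes such as \cite{Moser}. We have not seen the recursion \eqref{rec} with this schedule elsewhere.

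\subsection{Accuracy and running time}

Let $A$ be a tensor of order $m\ge2$ over $\R^p$. Splitting its $m$ indices into two nonempty groups turns $A$ into a matrix, called a flattening. Write $\|A\|_\star$ for the largest spectral norm of a flattening. For $m=2$ this is the usual spectral norm.

\begin{assumption}\label{c1}
For some $M\ge1$, it holds that $\|\nabla^mV(v)\|_\star\le m!\,M^m$ for all $m\ge2$ and $v\in\R^p$.
\end{assumption}

Condition \ref{c1} holds with $M$ independent of $p$ for the following two families, and for sums of a bounded number of their members.

The first is $V(v)=\sum_l\phi_l(a_l^Tv)$ with $\sum_la_la_l^T\preceq I_p$ and $|\phi_l^{(m)}|\le m!M^m$ for $m\ge2$. Indeed, each flattening has the form $A_i^T\mathrm{diag}(\phi_l^{(m)})A_{m-i}$, where $A_i$ has rows $a_l^{\otimes i}$. The matrix $A_iA_i^T$ is an entrywise power of $A_1A_1^T$, so its norm is at most one. This family contains well-conditioned Gaussian laws, well-conditioned linear mixtures of independent logistic or Student variables, and the visible marginals of Gaussian restricted Boltzmann machines with spectrally bounded weights. Their conditional independence graphs are typically complete.

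The second consists of potentials with $\sum_{j_2,\dots,j_m}|\partial_j\partial_{j_2}\cdots\partial_{j_m}V|\le m!M^m$ for all $j$ and $m\ge2$. Here all absolute row and column sums of each flattening obey the same bound. This family contains analytic graphical models with bounded clique size and bounded total interaction at each node, whatever their treewidth.

We count operations on real numbers and standard normal draws. The potential is given by a program of length $T_V$ built from arithmetic and the usual smooth elementary functions.

\begin{theorem}\label{thm1}
Assume Condition \ref{c1}. Let $\Lambda^2\ge\log(kp)$ and suppose that
\[
\vartheta:=12\,k^{14}M\Lambda\sqrt h\le1 .
\]
Then $\E(X_j-\wt X_j)^2\ge h$ for every $j$, and
\[
\PP\Big\{\max_{1\le j\le p}|\ell_j|\le\vartheta^k\Big\}\ge1-e^{-\Lambda^2}.
\]
Drawing $\wt x$, or evaluating any one $\ell_j$, takes at most $C^k(T_V+p)$ operations for an absolute constant $C$.
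\end{theorem}

Theorem \ref{thm1} gives an explicit tradeoff among accuracy, separation and time. For $n\ge16$ we use the following default tuning:
\begin{equation}\label{tune}
k=\text{the least power of two}\ \ge\max\Big\{4,\frac{2\log n}{\log\log n}\Big\},\qquad
\Lambda^2=\log(np),\qquad \vartheta=\frac1{\log n}.
\end{equation}
Then $k\le4\log n\le n$, and for an absolute constant $c>0$,
\begin{equation}\label{tune2}
\vartheta^k\le n^{-2},\qquad C^k=n^{O(1/\log\log n)},\qquad h\ge\frac{c}{M^2(\log n)^{30}\log(np)} .
\end{equation}

The program for $V$ is used only to take derivatives. Differentiating \eqref{rec} gives
\begin{equation}\label{grad}
\nabla R_a(v)=(1-c_a)\nabla R_{a-1}(v)+c_a\nabla^2R_{a-1}(v)\{z_a-v+c_a\nabla R_{a-1}(v)\}.
\end{equation}
The last term is a directional derivative, so a difference quotient approximates \eqref{grad} with two calls to $\nabla R_{a-1}$. The sampler can therefore be run with at most $4^k(p+1)$ evaluations of the unnormalized density. As the nested step sizes tend to zero, innermost first, $\bar z$ converges pointwise, and the noise $g_0$ makes the law of $(x,\wt x)$ converge in total variation. The number of evaluations does not depend on the step sizes.

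\section{FDR control and power}\label{sec3}

\subsection{FDR control in nonlinear models}

Let $\ell_{ij}$ be the value of $\ell_j$ in row $i$, and put $L_j=\sum_{i=1}^n\ell_{ij}$. Since $V$ is known, $L_j$ can be computed, which lets us check the approximation on the data at hand. Given $\epsilon>0$, the SPARK procedure adds one step to the sampler.

\begin{itemize}
\item \textit{Step 4}. Run the knockoff$_+$ filter at level $qe^{-\epsilon}$. Report the selected set if $L_j\le\epsilon$ for each of its members, and report the empty set otherwise.
\end{itemize}

\begin{theorem}\label{thm2}
Let the conditional law of $Y$ given $x$ and the knockoff statistic be arbitrary.
\begin{itemize}
\item[(a)] For every smooth $V$ and every $h$, $k$ and $\epsilon$, SPARK has $\mathrm{FDR}\le q$.
\item[(b)] Under Condition \ref{c1} and the tuning \eqref{tune}, $\max_j|L_j|\le1/n$ with probability at least $1-1/p$. Moreover, the ordinary knockoff$_+$ filter at level $q$, run on the output of Steps 1--3, has $\mathrm{FDR}\le qe^{1/n}+1/p$.
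\end{itemize}
\end{theorem}

Part (a) does not use Condition \ref{c1}. That condition serves to show that the check in Step 4 is rarely triggered. The passage from likelihood ratios to the FDR is the leave-one-out argument of \cite{BCS}.

\subsection{Power analysis in linear models}

As in \cite{RANK}, we study power in the model $\by=\bX\beta+\varepsilon$, where $\varepsilon\sim N(0,\sigma^2I_n)$ is independent of $\bX$. Let $s=|\cS_0|$ and $\beta_{\min}=\min_{j\in\cS_0}|\beta_j|$.

\begin{assumption}\label{c2}
For some $K\ge1$, it holds that $\E e^{v^Tx}\le e^{K\|v\|^2/2}$ for all $v\in\R^p$ and $\E xx^T\succeq K^{-1}I_p$.
\end{assumption}

Because $h$ is small, the matrix $[\bX,\wt\bX]$ is poorly conditioned. We therefore apply the Lasso to sums and rescaled differences. Let $(\wh\theta,\wh\gamma)$ be the minimizer of smallest Euclidean norm of
\[
(2n)^{-1}\big\|\by-(\bX+\wt\bX)\theta-h^{-1/2}(\bX-\wt\bX)\gamma\big\|^2+\lambda(\|\theta\|_1+\|\gamma\|_1),
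\]
and put $W_j=\mathrm{sign}(\wh\theta_j)\wh\gamma_j$. Swapping the $j$th columns negates $\wh\gamma_j$ and changes nothing else, so $W$ is a knockoff statistic.

\begin{theorem}\label{thm3}
Assume Conditions \ref{c1}--\ref{c2}, and run SPARK with this statistic, the tuning \eqref{tune} and $\epsilon=1/n$. There are positive constants $c_1,C_1,C_2$ depending only on $K$ such that the following holds. If $\lambda=C_1\sigma\{(\log p)/n\}^{1/2}$, $8/q\le s\le c_1n/\log p$, and
\[
\rho:=\frac{C_2\sigma}{\beta_{\min}}\Big(\frac{\log p}{nh}\Big)^{1/2}\le\frac q8,
\]
then $|\wh\cS\cap\cS_0|\ge(1-\rho)s$ with probability $1-O(p^{-1})$. In particular, the power tends to one if $p\to\infty$ and
\[
\beta_{\min}\gg\sigma M\,n^{-1/2}(\log n)^{15}\log(np).
\]
\end{theorem}

A coefficient of size $o(\sigma n^{-1/2})$ cannot be told from zero even when all other coefficients are known. Theorem \ref{thm3} thus matches the best possible rate, and the rate obtained for Gaussian knockoffs in \cite{RANK}, up to logarithmic factors.

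\section{Limits on the separation of knockoffs}\label{sec4}

The separation in \eqref{tune2} tends to zero, though slowly. We now show that this cannot be avoided. Let $p$ be a power of two and let $U$ be an orthogonal matrix with entries $\pm p^{-1/2}$. Put $x=U^T\omega$, where $\omega_1,\dots,\omega_p$ are i.i.d. from a fixed centered law $\nu$ with finite variance. We say that $\nu$ has a \emph{Gaussian factor} if it is the convolution of some law with a nondegenerate normal law. For any sampler, let $\delta_j$ be the total variation distance between the laws of $(x,\wt x)$ before and after swapping the $j$th pair.

\begin{theorem}\label{thm4}
There is a sequence of samplers with
\[
\frac1p\sum_{j=1}^p\delta_j\to0\qquad\text{and}\qquad\limsup_{p\to\infty}\frac1p\sum_{j=1}^p\E\min\{(X_j-\wt X_j)^2,1\}>0
\]
if and only if $\nu$ has a Gaussian factor.
\end{theorem}

A law with a Gaussian factor has a density that extends to an entire function. The density proportional to $e^{-t^2/2}/\cosh t$ has complex poles, so it has no Gaussian factor. The corresponding $x$ is strongly log-concave and satisfies Conditions \ref{c1}--\ref{c2} with constants free of $p$. For this design, all asymptotically valid knockoffs, including all exact ones, collapse onto the originals as $p$ grows.

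\section{Discussions}\label{sec5}

We have shown that analyticity can replace conditional independence as the structure that makes knockoffs tractable. Polynomial-time sampling is then compatible with finite-sample FDR control for every statistic, and with nearly optimal power.

The results have clear limits. The density must be known and continuous, so discrete covariates are not covered. The powers of $k$ and $\log n$ come from crude bounds. They are far too large to guide practice, and we report no numerical study. Theorem \ref{thm2}(a) does allow larger $h$ and smaller $k$ to be used safely, as long as they are chosen before seeing the data. Theorem \ref{thm4} shows that the separation must vanish but does not identify the best rate, and we do not prove that the cost $C^k$ is necessary. Combining the recursion with an estimated potential, as \cite{RANK} does for an estimated precision matrix, is a natural next problem.

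\appendix
\section{Proofs of main results}

Except in Sections \ref{A6} and \ref{A7}, we work with a single row. Put $\tau=4\sqrt k\,\Lambda$ and $d=\wt u-u$. Under the assumptions of Theorem \ref{thm1}, $e^{\Lambda^2}\ge kp\ge8$ and $\tau\ge8$.

\subsection{Proof of Proposition \ref{prop1}}

Expanding the square and using \eqref{rec} gives
\[
R_{a-1}(u)+\tfrac12\|z_a-u+c_a\nabla R_{a-1}(u)\|^2=R_a(u)+\tfrac12\|z_a-u\|^2 .
\]
By induction, $(u,z_1,\dots,z_N)$ has density proportional to $\exp\{-R_N(u)-\frac12\sum_a\|z_a-u\|^2\}$. Including $\wt u$, the joint density is proportional to
\[
\exp\Big\{-R_N(u)-\frac N2\|u-\bar z\|^2-\frac N2\|\wt u-\bar z\|^2-\frac12\sum_a\|z_a-\bar z\|^2\Big\}.
\]
The function $R_N$ is determined by the $z_a$, and all the other terms are invariant under swaps. This proves the proposition.

\subsection{Lemma \ref{lem1} and its proof}

\begin{lemma}\label{lem1}
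(a) Let $A$ and $B$ be tensors of order at least two, and let $A\cdot B$ be their contraction along one index. Then $\|A\cdot B\|_\star\le\|A\|_\star\|B\|_\star$.

(b) Let $A$ be a symmetric tensor of order $m+1\ge3$ and $g\sim N(0,I_p)$. Then
\[
\PP\{\|A[g]\|_\star>4\sqrt m\,\Lambda\|A\|_\star\}\le(m-1)p^me^{-8m\Lambda^2}.
\]
\end{lemma}

\noindent\textit{Proof}. (a) Fix a flattening of $A\cdot B$. Let $I_A,I_B$ be its row indices and $J_A,J_B$ its column indices, according to the tensor they come from, and let $o$ be the contracted index. Suppose that $J_A$ and $I_B$ are nonempty. View $A$ as a map from $J_A$ to $(I_A,o)$, and $B$ as a map from $(o,J_B)$ to $I_B$. The flattening is the composition of these two maps, each tensored with an identity, and the bound follows. Otherwise $J_B$ and $I_A$ are both nonempty, because each tensor has a free index and both sides of the flattening are nonempty. We then exchange the roles of $A$ and $B$.

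(b) We use Theorem 1.5 of \cite{Tropp}: for $d_1\times d_2$ matrices $B_l$,
\[
\PP\Big\{\Big\|\sum_lg_lB_l\Big\|\ge t\Big\}\le(d_1+d_2)e^{-t^2/(2v)},\qquad v=\max\Big\{\Big\|\sum_lB_lB_l^T\Big\|,\Big\|\sum_lB_l^TB_l\Big\|\Big\}.
\]
Each flattening of $A[g]$ has this form with $d_1+d_2\le p^m$. The two norms defining $v$ are squared norms of flattenings of $A$, so $v\le\|A\|_\star^2$. By symmetry only $m-1$ flattenings need to be considered, and a union bound finishes the proof.

\subsection{Lemma \ref{lem2} and its proof}

Let $\mathcal E$ be the event that
\[
\|\nabla^{m+1}R_{a-1}(u)[g_a]\|_\star\le4\sqrt m\,\Lambda\|\nabla^{m+1}R_{a-1}(u)\|_\star\quad\text{for all }1\le a<N\text{ and }m\ge2 .
\]
Since $g_a$ is independent of $(u,R_{a-1})$, Lemma \ref{lem1}(b) gives
\begin{equation}\label{probE}
\PP(\mathcal E^c)\le2k\sum_{m\ge2}(m-1)p^me^{-8m\Lambda^2}\le e^{-3\Lambda^2}.
\end{equation}

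\begin{lemma}\label{lem2}
Under the assumptions of Theorem \ref{thm1}, it holds on $\mathcal E$ that $\|\nabla^2R_a(u)\|\le1/N$ for $0\le a<N$, and
\[
\sup_{\|y\|\le\tau/2}\|\nabla^2R_{N-1}(u+y)\|\le16\,\tau^{-2}(\vartheta/2)^k .
\]
\end{lemma}

\noindent\textit{Proof}. We first analyze one step. Write $R=R_{a-1}$, $c=c_a$ and $\Delta(y)=\nabla R(u+y)-\nabla R(u)$. Substituting $z_a=u-c\nabla R(u)+g_a$ in \eqref{rec} yields
\begin{equation}\label{ident}
R_a(u+y)=R(u+y)-c\,y^T\nabla R(u+y)+c\,g_a^T\Delta(y)+\tfrac12c^2\|\Delta(y)\|^2+\text{const},
\end{equation}
where the constant does not depend on $y$. Put $A_m=\nabla^mR(u)$. Differentiating $m\ge2$ times at $y=0$ gives
\[
\nabla^mR_a(u)=(1-cm)A_m+cA_{m+1}[g_a]+\frac{c^2}2\sum_{i=1}^{m-1}\binom mi\mathrm{Sym}(A_{i+1}\cdot A_{m-i+1}).
\]
Here $\mathrm{Sym}$ averages over permutations of the indices, which does not increase $\|\cdot\|_\star$. Let $b_m=\tau^m\|A_m\|_\star/m!$, and let $b_m'$ be the same quantity for $R_a$. Suppose that $c=1/r$ with $2\le r<k$. By Lemma \ref{lem1}(a), on $\mathcal E$,
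\[
b_m'\le\Big|1-\frac mr\Big|b_m+\frac{m+1}r\sqrt{\frac mk}\,b_{m+1}+\frac{m^3}{2r^2\tau^2}\max_{1\le i<m}b_{i+1}b_{m-i+1}.
\]
Each of the three coefficients is at most $(1+m/r)^3$. For the second, use $m+1\le m+r$ and $\sqrt{m/k}\le1+m/r$. For the third, use $m^3\le r^3(1+m/r)^3$ and $r\le2\tau^2$.

Now introduce the weights
\[
Q_r(m)=3^r\prod_{t=1}^r(1+m/t)^3=3^r\binom{m+r}r^3 .
\]
They increase with $m$, and they satisfy $Q_r(m)\le Q_r(i+1)Q_r(m-i+1)$ and $Q_r(m)=3(1+m/r)^3Q_{r-1}(m)$. Therefore
\begin{equation}\label{step}
\begin{split}
Q_{r-1}(m)b_m'\le\frac13\Big\{&\one\{m\ne r\}Q_r(m)b_m+Q_r(m+1)b_{m+1}\\
&+\max_{1\le i<m}Q_r(i+1)b_{i+1}\,Q_r(m-i+1)b_{m-i+1}\Big\}.
\end{split}
\end{equation}

We next analyze one sweep. Define $\kappa_2=M\sqrt{Nh}\,\tau\le6kM\Lambda\sqrt h$ and $\kappa_{2w}=2^{13}\kappa_w$. Then $\kappa_k\le k^{13}\kappa_2\le\vartheta/2$, so all these numbers are less than one. We claim that just before sweep $w$,
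\begin{equation}\label{claim}
b_m\le\kappa_w^{\,m\vee w}\qquad\text{for all }m\ge2,
\end{equation}
and that \eqref{claim} holds with $w=k$ after the last sweep. For $w=2$ this follows from Condition \ref{c1}. Assume \eqref{claim} for some $w\le k/2$ and put $\kappa=\kappa_{2w}$. Consider the statement
\[
(H_r):\qquad Q_r(m)b_m\le\kappa^{m\vee w}\ \text{ for all }m\ge2,\qquad Q_r(m)b_m\le\kappa^{m\vee2w}\ \text{ for all }m>r .
\]
Since $Q_{2w-1}(m)\le9^w8^{m+2w}\le2^{13(m\vee w)}$, the first part of $(H_{2w-1})$ holds at the start of the sweep. The second part does too, because there $m\ge2w$.

Suppose that $(H_r)$ holds before the step with $c=1/r$. In \eqref{step}, the product term is at most $\kappa^{m\vee2w}$ for every $m$. The other two terms are at most $\kappa^{m\vee w}$ for every $m$. When $m\ge r$ they are at most $\kappa^{m\vee2w}$, because the first one vanishes at $m=r$ and the second has degree $m+1>r$. Hence $(H_{r-1})$ holds after the step. The sweep ends with $(H_1)$, which implies \eqref{claim} with $2w$ in place of $w$.

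This argument shows that $b_2\le1$ for each of $R_0,\dots,R_{N-1}$. Thus $\|\nabla^2R_a(u)\|\le2\tau^{-2}\le1/N$ for $a<N$. For $R_{N-1}$ it gives $b_m\le(\vartheta/2)^k$ for all $m\ge2$. By Condition \ref{c1}, $V$ is real analytic, and hence so is $R_{N-1}$. Along any segment from $u$, its Taylor series therefore represents it within the radius of convergence. For $\|y\|\le\tau/2$ we obtain
\[
\|\nabla^2R_{N-1}(u+y)\|\le\tau^{-2}\sum_{m\ge2}m(m-1)2^{-(m-2)}b_m\le16\,\tau^{-2}(\vartheta/2)^k,
\]
which completes the proof.

\subsection{Lemma \ref{lem3} and its proof}

\begin{lemma}\label{lem3}
Under the assumptions of Theorem \ref{thm1}, there is a random vector $d^*$ that equals $d$ on $\mathcal E$ and satisfies $\E e^{v^Td^*}\le e^{3\|v\|^2/N}$ for all $v$. Moreover, $d^*-N^{-1/2}g_0$ is a function of $(x,g_1,\dots,g_N)$.
\end{lemma}

\noindent\textit{Proof}. Condition \ref{c1} gives $V(x-v)\le V(x)-v^T\nabla V(x)+M^2\|v\|^2$. Exponentiating and integrating yields the known bound $\E e^{v^T\nabla V(x)}\le e^{M^2\|v\|^2}$; see also \cite{AC}. Since $2M^2N^2h\le1$, it follows that $\E e^{v^T\nabla R_0(u)}\le e^{\|v\|^2/(2N)}$.

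Put $H_a=\nabla^2R_a(u)$. By \eqref{grad}, $\nabla R_a(u)=(1-c_a)\nabla R_{a-1}(u)+c_aH_{a-1}g_a$. Also $d=N^{-1}\sum_a\{g_a-c_a\nabla R_{a-1}(u)\}+N^{-1/2}g_0$. Hence
\[
d=-\alpha_0\nabla R_0(u)+\sum_{a=1}^N(N^{-1}I_p-\alpha_aH_{a-1})g_a+N^{-1/2}g_0
\]
for deterministic $\alpha_a\in[0,1]$. Define $d^*$ by replacing each $H_{a-1}$ with $H_{a-1}\one\{\|H_{a-1}\|\le1/N\}$. By Lemma \ref{lem2}, $d^*=d$ on $\mathcal E$. The matrix multiplying $g_a$ now has norm at most $2/N$ and depends only on $(x,g_1,\dots,g_{a-1})$. Integrating out $g_0,g_N,\dots,g_1$ and then $x$ gives $\log\E e^{v^Td^*}\le(1+4+1)\|v\|^2/(2N)$, as required.

\subsection{Proof of Theorem \ref{thm1}}

The vector $\wt x-x$ contains the independent summand $\sqrt h\,g_0$, which gives the bound on the separation.

Let $R=R_{N-1}$, $y=d_je_j$ and $\Delta=\nabla R(u+y)-\nabla R(u)$. Since $c_N=1$, identity \eqref{ident} gives
\begin{equation}\label{ell}
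\ell_j=\{R(u+y)-R(u)-y^T\nabla R(u+y)\}+g_N^T\Delta+\tfrac12\|\Delta\|^2 .
\end{equation}
The vector $\Delta$ depends on $g_N$ only through its $j$th component $g_{N,j}$. Hence $|g_N^T\Delta|\le(|g_{N,j}|+|Z_j|)\|\Delta\|$ for a standard normal variable $Z_j$. By Lemma \ref{lem3} and $Nk\ge12$,
\[
\PP\{\max_j|d_j^*|>\tau/2\}\le2pe^{-N\tau^2/48}\le2pe^{-4\Lambda^2},\qquad
\PP\{\max_j(|g_{N,j}|\vee|Z_j|)>\tau/2\}\le4pe^{-8\Lambda^2}.
\]
By \eqref{probE}, the union of these two events and $\mathcal E^c$ has probability at most $3e^{-3\Lambda^2}\le e^{-\Lambda^2}$.

Outside this union, Lemma \ref{lem2} applies on the segment from $u$ to $u+y$. With $\eta=(\vartheta/2)^k$, it gives $\|\Delta\|\le8\eta/\tau$. The three terms in \eqref{ell} are then bounded in absolute value by $2\eta$, $8\eta$ and $\eta$, respectively. Thus $\max_j|\ell_j|\le11\eta\le\vartheta^k$, because $2^k\ge16$.

Finally, reverse-mode differentiation turns a program of length $T$ for a scalar function into a program of length $O(T+p)$ for the function and its gradient \cite{BS,GW}. By \eqref{rec}, a program of length $T$ for $R_{a-1}$ thus yields one of length $O(T+p)$ for $R_a$. Iterating $N\le2k$ times proves the bound on the cost.

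\subsection{Proof of Theorem \ref{thm2}}\label{A6}

We follow the argument of \cite{BCS}. Let $\wh\cS$ be the output of the knockoff$_+$ filter at a level $q'$. We show that
\begin{equation}\label{bcs}
\E\frac{|\{j\in\wh\cS\setminus\cS_0:L_j\le\epsilon\}|}{|\wh\cS|\vee1}\le q'e^\epsilon .
\end{equation}
If $j$ is null, the law of $Y$ given $x$ does not depend on $X_j$. By Proposition \ref{prop1}, swapping the $j$th columns then multiplies the joint density of the data, the knockoffs and the auxiliary variables by $e^{-L_j}$. For any $F\ge0$ that is invariant under this swap,
\begin{equation}\label{swap}
\E[F\one\{W_j>0,L_j\le\epsilon\}]\le e^\epsilon\E[F\one\{W_j>0\}e^{-L_j}]=e^\epsilon\E[F\one\{W_j<0\}].
\end{equation}
Let $T_j$ be the threshold \eqref{thr} at level $q'$ after replacing $W_j$ with $|W_j|$, and put
\[
F_j=\frac{\one\{|W_j|\ge T_j\}}{1+|\{l\ne j:W_l\le-T_j\}|}.
\]
Both are invariant under the swap, and $T_j=T$ when $W_j>0$. By \eqref{thr} and \eqref{swap}, the left side of \eqref{bcs} is at most
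\[
q'\sum_{j\notin\cS_0}\E[F_j\one\{W_j>0,L_j\le\epsilon\}]\le q'e^\epsilon\,\E\sum_{j\in B}F_j,\qquad B=\{j\notin\cS_0:W_j\le-T_j\}.
\]
Take $j,l\in B$ with $T_j\le T_l$. Both $W_j$ and $W_l$ are at most $-T_j$, so the two modified vectors have the same counts in \eqref{thr} at $t=T_j$. Hence $T_l=T_j$. It follows that $F_j\le1/|B|$ for $j\in B$, which proves \eqref{bcs}.

Part (a) follows from \eqref{bcs} with $q'=qe^{-\epsilon}$. For part (b), Theorem \ref{thm1}, \eqref{tune2} and a union bound over the rows give $\max_j|L_j|\le n\vartheta^k\le1/n$ with probability at least $1-1/p$. Now apply \eqref{bcs} with $q'=q$ and $\epsilon=1/n$.

\subsection{Proof of Theorem \ref{thm3}}\label{A7}

We use the following consequence of Theorem 6 of \cite{RZ} and the proof of Theorem 7.2 of \cite{BRT}. Suppose that the rows of an $n\times2p$ design are i.i.d. and centered, with bounded sub-Gaussian norm and with covariance eigenvalues bounded away from zero. Suppose that the coefficient vector is $2s$-sparse, the noise is $N(0,\sigma^2I_n)$ and independent of the design, and $s\le c_1n/\log p$. Then for $\lambda=C_1\sigma\{(\log p)/n\}^{1/2}$, every Lasso solution has $\ell_1$ error at most $C_3s\lambda$ with probability $1-O(p^{-1})$. The constants depend only on the two bounds.

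Put $\xi=\sqrt N\,d^*$. By Lemma \ref{lem3} and \eqref{probE}, with probability at least $1-1/p$ we have $\wt x=x+\sqrt h\,\xi$ in every row. On this event, the rows of our design equal i.i.d. copies of $(2x+\sqrt h\,\xi,-\xi)$. The pair $(x,\xi)$ is centered and sub-Gaussian by Condition \ref{c2} and Lemma \ref{lem3}. For $v_1,v_2\in\R^p$,
\[
\{\E(v_1^Tx+v_2^T\xi)^2\}^{1/2}\ge\max\big\{\|v_2\|,\ K^{-1/2}\|v_1\|-\sqrt6\|v_2\|\big\},
\]
where the first bound comes from the independent summand $g_0$ in $\xi$. Hence the covariance of $(x,\xi)$ is bounded below. Since $h\le1$, the linear map from $(x,\xi)$ to the row of the design has bounded norm and bounded inverse. The true coefficients are $\theta=\beta/2$ and $\gamma=\sqrt h\,\beta/2$. Therefore, with probability $1-O(p^{-1})$,
\[
\|\wh\theta-\theta\|_1+\|\wh\gamma-\gamma\|_1\le C_3s\lambda .
\]

We now count as in \cite{RANK}. Let $t=\sqrt h\,\beta_{\min}/4$, and call $j$ \emph{bad} if $|\wh\theta_j-\theta_j|+|\wh\gamma_j-\gamma_j|\ge t$. There are at most $C_3s\lambda/t=\rho s$ bad indices, with $C_2=4C_1C_3$. If $j\in\cS_0$ is not bad, then $\wh\theta_j$ has the sign of $\beta_j$ and $W_j>t$. If $j\notin\cS_0$ is not bad, then $|W_j|<t$. Hence
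\[
\frac{1+|\{j:W_j\le-t\}|}{|\{j:W_j\ge t\}|}\le\frac{1+\rho s}{(1-\rho)s}\le\frac{2q}7\le qe^{-1/n}.
\]
The threshold is thus at most the smallest $|W_j|$ that is at least $t$, and every $j\in\cS_0$ that is not bad is selected. By Theorem \ref{thm2}(b), the check in Step 4 passes with probability at least $1-1/p$. The last assertion of the theorem follows from \eqref{tune2}.

\subsection{Proof of Theorem \ref{thm4}}

If $\nu$ has a Gaussian factor, write $x=x_0+\sqrt v\,g$ with $v>0$ and $g\sim N(0,I_p)$ independent of $x_0$. Draw $x_0$ from its conditional law given $x$, and set $\wt x=2x_0-x$. A swap changes the sign of one coordinate of $g$, so this sampler is exact. Its separation does not depend on $p$.

For the converse, we couple the given knockoffs with perfectly symmetric ones. Put $D_j=X_j-\wt X_j$, and pass to a subsequence along which $p^{-1}\sum_j\E\min(D_j^2,1)\ge2\gamma>0$. Chebyshev's inequality gives $\PP(|D_j|>b)\le8\,\mathrm{var}(\omega_1)/b^2+\delta_j$. We can therefore fix $b\ge1$ such that, for large $p$,
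\[
J=\{j:|D_j|\le b\}\quad\text{and}\quad G=p^{-1}\sum_{j\in J}D_j^2
\]
satisfy $\E G\ge\gamma$. Since $G\le b^2$, the event $A=\{G\ge\gamma/2\}$ has probability at least $\gamma/(2b^2)$.

Let $\mathcal B$ be generated by the unordered pairs $\{X_j,\wt X_j\}$, $1\le j\le p$. Let $\varsigma_j$ be the sign of $D_j$, with ties broken by independent fair coins. Then $J$ and $A$ are $\mathcal B$-measurable, and $\delta_j=\E|\E(\varsigma_j\mid\mathcal B,\varsigma_{-j})|$.

We use a sequential coupling in the manner of \cite{Marton}. Go through $j\in J$ in increasing order, and let $\mu_j$ be the conditional mean of $\varsigma_j$ given $\mathcal B$, $\varsigma_{J^c}$ and the earlier signs in $J$. If $\varsigma_j$ has the sign of $\mu_j$, flip it with probability $|\mu_j|/(1+|\mu_j|)$, using fresh randomness. The resulting signs $(\varsigma_j^\circ)_{j\in J}$ are independent and fair given $(\mathcal B,\varsigma_{J^c})$. By Jensen's inequality, $\PP(j\in J,\varsigma_j^\circ\ne\varsigma_j)\le\delta_j/2$.

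Let $x^\circ$ be obtained from $x$ by replacing $X_j$ with $\wt X_j$ at each flipped coordinate, and put $\omega^\circ=Ux^\circ$. Then
\[
\E\|\omega^\circ-\omega\|^2=\E\|x^\circ-x\|^2\le b^2\sum_j\delta_j=o(p).
\]
Let $\chi$ be the characteristic function of $\nu$. For fixed $t$, the last display and the law of large numbers give $p^{-1}\sum_le^{it\omega_l^\circ}\to\chi(t)$ in $L^1$. The same holds conditionally on $A$, since $\PP(A)$ is bounded below.

On the other hand, $\omega_l^\circ=\zeta_l+\frac12\sum_{j\in J}U_{lj}|D_j|\varsigma_j^\circ$, where $\zeta_l$ is determined by $(\mathcal B,\varsigma_{J^c})$. Hence
\[
\E(e^{it\omega_l^\circ}\mid\mathcal B,\varsigma_{J^c})=e^{it\zeta_l}\prod_{j\in J}\cos\frac{tD_j}{2\sqrt p}=e^{it\zeta_l-t^2G/8}+O(t^4b^4/p).
\]
Combining the two facts yields
\[
\chi(t)e^{\gamma t^2/16}=\lim_{p\to\infty}\E\Big[p^{-1}\sum_le^{it\zeta_l-t^2(G-\gamma/2)/8}\,\Big|\,A\Big].
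\]
Each expectation on the right is the characteristic function of a mixture of normal laws, and the limit is continuous at zero. By L\'evy's continuity theorem, the limit is a characteristic function. Thus $\nu$ has a Gaussian factor of variance $\gamma/8$, which completes the proof.

\end{document}
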